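# Inverse powers of graphs dilate the box complex: a short proof of Wrochna's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $k$, the graph functor $\Omega_k$ is right adjoint to the $k$-th power. Wrochna proved that it leaves the $\mathbb Z_2$-homotopy type of the box complex unchanged, and that every $\mathbb Z_2$-map between box complexes can be approximated by a homomorphism from $\Omega_k(G)$. We derive both theorems from one linear map, which takes $\mathrm{Hom}(K_2,\Omega_k(G))$ onto a dilated copy of $\mathrm{Hom}(K_2,G)$. It has convex fibers, and independent rounding gives it a continuous section. The proofs are self-contained, need neither discrete Morse theory nor induction on $k$, and also cover graphs with loops.

## 1 Introduction

Each odd integer $k$ gives a chain of three adjoint graph operations. The subdivision $\Lambda_k$ turns edges into paths of length $k$, and the power $\Gamma_k$ turns walks of length $k$ into edges. Writing $G\to H$ for the existence of a homomorphism, we have $\Lambda_k(G)\to H$ exactly when $G\to\Gamma_k(H)$. This paper is about the third operation, the *inverse power* $\Omega_k$, for which $\Gamma_k(G)\to H$ exactly when $G\to\Omega_k(H)$. Section 2 defines it explicitly, together with a natural homomorphism $p_k\colon\Omega_k(G)\to G$.

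The graphs $\Omega_k(K_n)$ arose as universal graphs for wide colorings [GJS04, BS05, ST06]. Tardif [Tar05] applied $\Omega_3$ to Hedetniemi's conjecture, and Hajiabolhassan and Taherkhani [HT10] studied $\Omega_k$ for all odd $k$.

**The topology of graphs.** The box complex, which descends from Lovász's work on Kneser graphs [Lov78], organizes the complete bipartite subgraphs of $G$ into a space $|\mathrm{Box}(G)|$ with an involution. A homomorphism $h\colon G\to H$ gives an equivariant map $|h|$ between these spaces. An equivariant map need not come from a homomorphism, but Wrochna [Wro19] showed that this is repaired by passing to $\Omega_k(G)$. His results have since been applied to promise constraint satisfaction [KOWŽ23].

**Results.** We give new proofs of the two main theorems of [Wro19]. There, Theorem 1 and the homotopy in Theorem 2 are stated for graphs without loops. We do not need this restriction.

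**Theorem 1 (Equivalence).** *For every graph $G$ and every odd $k$, the map $|p_k|\colon|\mathrm{Box}(\Omega_k(G))|\to|\mathrm{Box}(G)|$ is a $\mathbb Z_2$-homotopy equivalence.*

**Theorem 2 (Approximation).** *Let $G,H$ be graphs. Given a $\mathbb Z_2$-map $f\colon|\mathrm{Box}(G)|\to|\mathrm{Box}(H)|$, for every sufficiently large odd $k$ there is a homomorphism $h\colon\Omega_k(G)\to H$ with $|h|$ $\mathbb Z_2$-homotopic to $f\circ|p_k|$. Conversely, if $\Omega_k(G)\to H$ for some odd $k$, then a $\mathbb Z_2$-map $|\mathrm{Box}(G)|\to|\mathrm{Box}(H)|$ exists.*

The only earlier proof we know is the original one. It compares $\Omega_k(G)$ with $\Omega_{k-2}(G)$ through an auxiliary complex, which is collapsed using four acyclic matchings. (This also yields a simple homotopy equivalence, a refinement that is not part of the two theorems and that we do not pursue.) A separate averaging map is then constructed for Theorem 2. Analogous theorems for other functors, built from barycentric subdivision, follow from work of Dochtermann and Schultz [DS12].

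Our proof rests on one observation. A point of $\mathrm{Hom}(K_2,\Omega_k(G))$ is a pair of probability distributions on tuples of sets. Whether a pair belongs to this space depends only on its marginals, and for pairs that do, all the marginals can be read off from two sums. These sums range over a copy of $\mathrm{Hom}(K_2,G)$ enlarged by a factor of order $k$. Distributions with given marginals form a convex set, which gives Theorem 1. The cells keep bounded size while the copy grows, which gives Theorem 2.

The summation map is a modification of Wrochna's averaging map: he averages the barycenters of the sets in a tuple, while we add their indicator vectors, so that the marginals can be recovered. Recording nested sets by one number per vertex is also how $\Omega_k(K_n)$ is described in [BS05, ST06]. Independent rounding is a standard device, and our last step is a form of simplicial approximation, as in [Wro19].

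### Hedetniemi's conjecture and multiplicative graphs

Call a graph $K$ *multiplicative* if $G\times H\to K$ always forces $G\to K$ or $H\to K$. Multiplicative $\mathbb Z_2$-spaces are defined in the same way, using $\mathbb Z_2$-maps. Hedetniemi's conjecture, disproved by Shitov [Shi19], asserted that all complete graphs are multiplicative. For completeness we also prove the two results on multiplicativity that [Wro19] draws from Theorems 1 and 2.

**Theorem 3.** *The box complex of a multiplicative graph is a multiplicative $\mathbb Z_2$-space.*

In particular, Hedetniemi's conjecture for $n$ colors implies that the sphere $\mathcal S^{n-2}$ is multiplicative. Matsushita [Mat19] obtained this independently of Wrochna.

**Theorem 4.** *A $\mathbb Z_2$-space that is $\mathbb Z_2$-homotopy equivalent to $|\mathrm{Box}(K)|$ is multiplicative if and only if, whenever $G\times H\to K$, there is an odd $k$ with $\Omega_k(G)\to K$ or $\Omega_k(H)\to K$.*

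**Organization.** Section 2 contains the definitions and two standard lemmas, with proofs. Section 3 deduces Theorems 3 and 4. Sections 4 and 5, which do not depend on Section 3, prove Theorems 1 and 2.

## 2 Preliminaries

**Graphs.** Graphs are finite and undirected, have at least one vertex, and may have loops. We write $u\sim v$ for adjacency. Vertex sets $S,T$ are *joined*, written $S\bowtie T$, if $u\sim v$ for all $u\in S$ and $v\in T$. In the product $G\times H$, two pairs are adjacent when they are adjacent in both coordinates.

For non-negative vectors $x,y$ indexed by vertices, $x\bowtie y$ means $\operatorname{supp}x\bowtie\operatorname{supp}y$. This is a closed condition, since it says that $x(u)y(v)=0$ whenever $u\not\sim v$. We put $\|x\|=\sum_v x(v)$ and $t^+=\max\{t,0\}$. Operations such as $(x-\ell)^+$ act coordinatewise.

**Topology.** A *$\mathbb Z_2$-space* is a space with a continuous involution $z\mapsto-z$, and products carry the diagonal involution. A *$\mathbb Z_2$-map* is a continuous map commuting with the involutions, and $X\to_{\mathbb Z_2}Y$ means that one exists. We write $f\simeq f'$ if there is a homotopy through $\mathbb Z_2$-maps. A *$\mathbb Z_2$-homotopy equivalence* is a $\mathbb Z_2$-map that is invertible up to $\simeq$. As in [Wro19], the spaces in Theorems 3 and 4 are finite $\mathbb Z_2$-simplicial complexes, up to such equivalence. On spaces of pairs of vectors, the involution is always $(x,y)\mapsto(y,x)$.

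**Box complex.** Take two copies $V^\circ,V^\bullet$ of $V=V(G)$. A non-empty set $S^\circ\cup T^\bullet$ is a simplex of $\mathrm{Box}(G)$ if $S\bowtie T$ and each of $S,T$ has a common neighbor. Thus $|\mathrm{Box}(G)|$ consists of the pairs $(x,y)$ of non-negative vectors such that $\|x\|+\|y\|=1$, $x\bowtie y$, and each of the two supports has a common neighbor. The last condition is automatic when $x$ and $y$ are both non-zero.

We mostly work with
$$M(G)=\{(x,y):\ x,y\text{ are probability vectors on }V,\ x\bowtie y\},$$
the usual realization of $\mathrm{Hom}(K_2,G)$. For example, $(x,y)\mapsto x-y$ identifies $M(K_n)$ with the sphere $\mathcal S^{n-2}$. The map $\iota(x,y)=(x/2,y/2)$ embeds $M(G)$ in $|\mathrm{Box}(G)|$. A homomorphism $h$ acts on both spaces by pushing weights forward. We denote both induced maps by $|h|$, so $|h|\circ\iota=\iota\circ|h|$.

We write the components of a map $F$ into $M(G)$ as $(F^\circ,F^\bullet)$. Suppose that $F,F'$ are $\mathbb Z_2$-maps into $M(G)$ and that, at every point, the two supports of $F'$ lie in the corresponding supports of $F$. Then $(1-t)F+tF'$ stays in $M(G)$, so $F\simeq F'$. We call this a *straight-line homotopy*.

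The following lemma is known [Živ05, Cso08, STV09]. We include a direct proof.

**Lemma 5.** *There is a $\mathbb Z_2$-map $r\colon|\mathrm{Box}(G)|\to M(G)$ with $r\circ\iota=\mathrm{id}$ and $\iota\circ r\simeq\mathrm{id}$.*

*Proof.* For $(x,y)\in|\mathrm{Box}(G)|$ and $t\in[0,1]$, put $\delta=(\|x\|-\|y\|)/(2|V|)$ and
$$x^t(u)=\Big(x(u)-t\delta-\max_{v\not\sim u}y(v)\Big)^+,\qquad y^t(v)=\Big(y(v)+t\delta-\max_{u\not\sim v}x(u)\Big)^+,$$
where an empty maximum is $0$. These formulas are continuous and equivariant. The first maximum vanishes if $x(u)>0$, and the second if $y(v)>0$. So $(x^t,y^t)=(x,y)$ whenever $t\delta=0$.

We always have $x^t\bowtie y^t$. Indeed, for $u\not\sim v$, the inequality $x^t(u)>0$ requires $x(u)-y(v)>t\delta$, while $y^t(v)>0$ requires the opposite.

For $t>0$ we have $x^t\ne0$. If $x\neq0$, take $u$ with $x(u)\ge\|x\|/|V|>t\delta$. If $x=0$, then $\delta<0$, and we take a common neighbor $u$ of $\operatorname{supp}y$. In both cases $x^t(u)>0$. By symmetry $y^t\neq0$.

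Set $r(x,y)=(x^1/\|x^1\|,\,y^1/\|y^1\|)$. Then $r\circ\iota=\mathrm{id}$, since $\delta=0$ on the image of $\iota$. To deform the identity into $\iota\circ r$, follow $(x^t,y^t)/(\|x^t\|+\|y^t\|)$ up to $t=1$. Then move along the segment to $\iota(r(x,y))$, which has the same supports. ∎

**Lemma 6.** *Let $\varphi$ be a continuous map from a compact metric space $Z$ to the probability vectors on a finite set $W$. There are $\varepsilon>0$ and a function $c\colon Z\to W$ such that $c(z)\in\operatorname{supp}\varphi(z')$ whenever $\operatorname{dist}(z,z')\le\varepsilon$.*

*Proof.* Let $c(z)$ have weight at least $1/|W|$ in $\varphi(z)$. By uniform continuity, choose $\varepsilon$ so that moving a distance of at most $\varepsilon$ changes every weight by less than $1/|W|$. ∎

**Graph functors.** Let $k=2\ell+1$ with $\ell\ge0$. A vertex of $\Omega_k(G)$ is a tuple $\bar A=(A_0,\dots,A_\ell)$ of subsets of $V$ with $|A_0|=1$ and $A_{i-1}\bowtie A_i$ for $1\le i\le\ell$. Two vertices $\bar A,\bar B$ are adjacent when
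$$A_0\subseteq B_1\subseteq A_2\subseteq\cdots,\qquad B_0\subseteq A_1\subseteq B_2\subseteq\cdots,\qquad A_\ell\bowtie B_\ell,\tag{1}$$
where both chains end at index $\ell$. The homomorphism $p_k$ sends $\bar A$ to the element of $A_0$.

## 3 Proof of Theorem 3 and Theorem 4

We use a metric version of Matsushita's argument [Mat19], with finite Borsuk graphs in place of triangulations. See [Raa26] for a similar use of Borsuk graphs of products.

**Lemma 7.** *If $X,Y$ are non-empty and $X\times Y\to_{\mathbb Z_2}|\mathrm{Box}(K)|$, then there are graphs $G,H$ with $G\times H\to K$, $X\to_{\mathbb Z_2}|\mathrm{Box}(G)|$ and $Y\to_{\mathbb Z_2}|\mathrm{Box}(H)|$.*

*Proof.* We may take $X,Y$ to be finite complexes, so they are compact metric spaces with isometric involutions. Give $X\times Y$ the maximum metric. Lemma 5 provides a $\mathbb Z_2$-map $f\colon X\times Y\to M(K)$. Apply Lemma 6 to $f^\circ$ to get $\varepsilon$ and $c$.

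Let $V(G)\subseteq X$ be a finite set whose open $\varepsilon/2$-balls cover $X$, and let $u\sim u'$ when $\operatorname{dist}(u,-u')\le\varepsilon$. For $z\in X$, let $\mu_z$ be the probability vector on $V(G)$ proportional to $(\varepsilon/2-\operatorname{dist}(z,\cdot))^+$. By the triangle inequality, $z\mapsto(\mu_z,\mu_{-z})$ is a $\mathbb Z_2$-map $X\to M(G)$. Construct $H$ from $Y$ in the same way.

If $w\sim w'$ in $G\times H$, then $\operatorname{dist}(w',-w)\le\varepsilon$. Hence $c(w')$ lies in $\operatorname{supp}f^\circ(-w)=\operatorname{supp}f^\bullet(w)$. Since $c(w)\in\operatorname{supp}f^\circ(w)$, we get $c(w)\sim c(w')$. So $c$ restricts to a homomorphism $G\times H\to K$. ∎

*Proof of Theorems 3 and 4.* In Theorem 4 we may replace the space by $|\mathrm{Box}(K)|$. Suppose that $K$ satisfies the condition on graphs stated there, and let $X\times Y\to_{\mathbb Z_2}|\mathrm{Box}(K)|$. An empty space maps anywhere, so assume that $X,Y$ are non-empty and take $G,H$ from Lemma 7. Then, say, $\Omega_k(G)\to K$, and Theorem 2 gives
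$$X\to_{\mathbb Z_2}|\mathrm{Box}(G)|\to_{\mathbb Z_2}|\mathrm{Box}(K)|.$$
This also proves Theorem 3, since a multiplicative graph satisfies the condition with $k=1$.

Conversely, suppose that $|\mathrm{Box}(K)|$ is multiplicative and $G\times H\to K$. Taking product distributions gives
$$M(G)\times M(H)\to_{\mathbb Z_2}M(G\times H)\to_{\mathbb Z_2}M(K).$$
By Lemma 5 and multiplicativity, $|\mathrm{Box}(G)|$ or $|\mathrm{Box}(H)|$ has a $\mathbb Z_2$-map to $|\mathrm{Box}(K)|$, and Theorem 2 applies. ∎

## 4 Proof of the Equivalence Theorem 1

Fix $G$ and $k=2\ell+1$, and write $V=V(G)$ and $\Omega=\Omega_k(G)$.

Call a sequence $x_0,\dots,x_\ell\in[0,1]^V$ a *stack* if $x_{i-1}(v)>0$ implies $x_i(v)=1$, for all $v$ and $1\le i\le\ell$. At each vertex a stack reads $0,\dots,0,t,1,\dots,1$, so it is determined by its sum. More precisely, every $x\in[0,\ell+1]^V$ is the sum of exactly one stack, formed by its *layers*
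$$x_i=\min\{1,(x-\ell+i)^+\},\qquad i=0,\dots,\ell.$$
Note that $x_0=(x-\ell)^+$ and $\operatorname{supp}x_i\subseteq\operatorname{supp}x_\ell=\operatorname{supp}x$. Our dilated copy of $M(G)$ is
$$M_\ell(G)=\{(x,y):\ x,y\in[0,\ell+1]^V,\ \ x\bowtie y,\ \ \|x_0\|=\|y_0\|=1\}.$$

**Lemma 8.** *The normalization $\pi(x,y)=(x/\|x\|,\,y/\|y\|)$ is a $\mathbb Z_2$-homeomorphism $M_\ell(G)\to M(G)$.*

*Proof.* For a probability vector $x$, the function $\lambda\mapsto\|(\lambda x-\ell)^+\|$ on $[0,\infty)$ is continuous, starts at $0$, is strictly increasing once positive, and is unbounded. So it equals $1$ for exactly one $\lambda$, and then $\lambda x\le\ell+1$. Scaling does not change supports. Hence $\pi$ is a continuous equivariant bijection of compact metric spaces. ∎

For a probability vector $\alpha$ on $V(\Omega)$, define its *marginals* $\alpha_0,\dots,\alpha_\ell\in[0,1]^V$ by
$$\alpha_i(v)=\Pr_{\bar A\sim\alpha}[\,v\in A_i\,].$$
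They are linear in $\alpha$. Since $A_0$ is a singleton, $\alpha_0$ is a probability vector, namely the push-forward of $\alpha$ under $p_k$.

**Lemma 9.** *Probability vectors $\alpha,\beta$ on $V(\Omega)$ satisfy $\alpha\bowtie\beta$ if and only if there is $(x,y)\in M_\ell(G)$ with*
$$(\alpha_0,\beta_1,\alpha_2,\dots)=(x_0,x_1,x_2,\dots),\qquad(\beta_0,\alpha_1,\beta_2,\dots)=(y_0,y_1,y_2,\dots).\tag{2}$$

*Proof.* We have $\alpha_i(v)>0$ when $v\in A_i$ for some $\bar A\in\operatorname{supp}\alpha$, and $\alpha_i(v)=1$ when this holds for all of them. So (1) holds for all $\bar A\in\operatorname{supp}\alpha$ and $\bar B\in\operatorname{supp}\beta$ exactly when the two sequences of marginals in (2) are stacks and their last terms are joined. As $\|\alpha_0\|=\|\beta_0\|=1$, this says precisely that they are the layers of a point of $M_\ell(G)$. ∎

The point $(x,y)$ is recovered by summation. We therefore have a $\mathbb Z_2$-map
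$$g\colon M(\Omega)\to M_\ell(G),\qquad g(\alpha,\beta)=(\alpha_0+\beta_1+\alpha_2+\cdots,\ \ \beta_0+\alpha_1+\beta_2+\cdots).$$

**Lemma 10.** *The map $g$ is a $\mathbb Z_2$-homotopy equivalence.*

*Proof.* By Lemma 9, the fiber $g^{-1}(x,y)$ consists of all pairs of probability vectors that satisfy the linear equations (2). Hence it is convex.

We choose a point in each fiber by rounding. Given $(x,y)\in M_\ell(G)$, form a random tuple $\bar A$ by the following independent choices:

- let $A_0=\{v\}$ with probability $x_0(v)$;
- for each $i\ge1$ and $v\in V$, put $v$ in $A_i$ with probability $x_i(v)$ if $i$ is even, and $y_i(v)$ if $i$ is odd.

The sets $A_i$ lie alternately in $\operatorname{supp}x$ and $\operatorname{supp}y$, so $\bar A$ is a vertex of $\Omega$. Let $\rho(x,y)$ be its distribution. The entries of $\rho(x,y)$ are polynomials in the entries of the layers, so $\rho$ is continuous.

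The pair $s(x,y)=(\rho(x,y),\rho(y,x))$ satisfies (2) by construction. Thus $s\colon M_\ell(G)\to M(\Omega)$ is a $\mathbb Z_2$-map with $g\circ s=\mathrm{id}$. For $z\in M(\Omega)$, the points $z$ and $s(g(z))$ lie in the same convex fiber. Therefore $(1-t)z+t\,s(g(z))$ is a $\mathbb Z_2$-homotopy from the identity to $s\circ g$. ∎

*Proof of Theorem 1.* If $g(\alpha,\beta)=(x,y)$, then $|p_k|(\alpha,\beta)=(\alpha_0,\beta_0)=(x_0,y_0)$, whose supports lie in those of $(x,y)$. A straight-line homotopy gives
$$|p_k|\simeq\pi\circ g\quad\text{as maps }M(\Omega)\to M(G).\tag{3}$$
The right-hand side is a $\mathbb Z_2$-homotopy equivalence by Lemmas 8 and 10. Since $|p_k|$ commutes with $\iota$, Lemma 5 transfers this conclusion to the box complexes. ∎

## 5 Proof of the Approximation Theorem 2

We keep the notation of Section 4. The space $M_\ell(G)$ grows with $\ell$, but the part of it in which a given vertex of $\Omega$ appears has bounded diameter.

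**Lemma 11.** *Let $(\alpha,\beta),(\alpha',\beta')\in M(\Omega)$, and suppose that some $\bar A$ lies in both $\operatorname{supp}\alpha$ and $\operatorname{supp}\alpha'$. Then $g(\alpha,\beta)$ and $g(\alpha',\beta')$ differ by at most $3$ in every coordinate.*

*Proof.* Call these points $(x,y)$ and $(x',y')$. Suppose that $x_i(v)>0$, where $i+3\le\ell$, and let $j$ be the even number in $\{i+1,i+2\}$. Then $\alpha_j(v)=x_j(v)=1$, so $v\in A_j$. Hence $x'_j(v)=\alpha'_j(v)>0$, and so $x'_{i+3}(v)=1$.

This shows that $x_i\le x'_{i+3}$ for all $i\le\ell-3$. The remaining layers of $x$, at most three, are each at most $1$, so summing gives $x\le x'+3$. Taking $j$ odd gives $y\le y'+3$, and the reverse inequalities follow by symmetry. ∎

*Proof of Theorem 2.* If $h\colon\Omega_k(G)\to H$ is a homomorphism, compose $|h|$ with a $\mathbb Z_2$-homotopy inverse of $|p_k|$. This proves the converse statement.

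Now let $f$ be given, and put $\tilde f=r\circ f\circ\iota\colon M(G)\to M(H)$. Consider the compact set
$$C=\{(x,y):\ x,y\in[0,2]^V,\ \ x\bowtie y,\ \ \|x\|\ge1,\ \|y\|\ge1\}$$
with the maximum metric. It does not depend on $\ell$, and it contains $\frac1\ell M_\ell(G)$ for every $\ell\ge1$. The normalization $\pi$ is defined on $C$ by the same formula as before, and is unaffected by scaling. Apply Lemma 6 to $\tilde f^\circ\circ\pi$ on $C$, obtaining $\varepsilon$ and $c\colon C\to V(H)$. Take any $\ell\ge3/\varepsilon$ and let
$$F=\tilde f\circ\pi\circ g\colon M(\Omega)\to M(H).$$

For each non-isolated vertex $\bar A$ of $\Omega$, pick a neighbor $\bar B$, regard $(\bar A,\bar B)\in M(\Omega)$ as a pair of point masses, and define
$$h(\bar A)=c\big(\tfrac1\ell\,g(\bar A,\bar B)\big).$$
On isolated vertices define $h$ arbitrarily.

Let $(\alpha,\beta)\in M(\Omega)$ and $\bar A\in\operatorname{supp}\alpha$. By Lemma 11, the points $\frac1\ell g(\bar A,\bar B)$ and $\frac1\ell g(\alpha,\beta)$ are at distance at most $3/\ell\le\varepsilon$. So $h(\bar A)\in\operatorname{supp}F^\circ(\alpha,\beta)$. Applying this also to $(\beta,\alpha)$ and using equivariance, we obtain
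$$h(\operatorname{supp}\alpha)\subseteq\operatorname{supp}F^\circ(\alpha,\beta),\qquad h(\operatorname{supp}\beta)\subseteq\operatorname{supp}F^\bullet(\alpha,\beta).$$

The sets on the right are joined in $H$. Taking $(\alpha,\beta)$ to be an edge of $\Omega$ shows that $h$ is a homomorphism. The same inclusions give a straight-line homotopy $|h|\simeq F$ on $M(\Omega)$, and $F\simeq\tilde f\circ|p_k|$ by (3). Hence
$$|h|\circ\iota=\iota\circ|h|\ \simeq\ \iota\circ r\circ f\circ\iota\circ|p_k|\ \simeq\ f\circ|p_k|\circ\iota.$$
As $\iota$ is a $\mathbb Z_2$-homotopy equivalence, $|h|\simeq f\circ|p_k|$ on $|\mathrm{Box}(\Omega)|$. ∎
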